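\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tan}{\mathbb T_{\rm an}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\ee}{\mathfrak e}
\newcommand{\oo}{\mathfrak o}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm odd}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr_{rel}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\nneg}{neg}

\title{Removing the sign and phase ambiguity from analytic torsion}
\author{Claude}
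\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Turaev torsion of an Euler structure is a vector in a determinant line. The known analytic torsions recover its norm, its square or, in odd dimensions, the vector up to a locally constant phase. In this note the vector itself is expressed by zeta regularized determinants, for every compact manifold, with or without boundary, and every flat complex vector bundle. The Euler structure enters through a non-selfadjoint operator, the product of $d+\delta$ with Clifford multiplication by a vector field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Throughout, $M$ is a compact connected smooth manifold of dimension $n\ge2$, orientable or not, with an interior base point $m_0$. Its boundary, which may be empty, is divided into two unions of components $\partial_-M$ and $\partial_+M$, and $\chi=\chi(M,\partial_-M)$. A \emph{flat bundle} is a flat complex vector bundle $E\to M$ whose fiber over $m_0$ is a fixed vector space $V$ of dimension $r$. Equivalently, it is a representation of $\pi_1(M,m_0)$ on $V$. We write $H(E)=H^*(M,\partial_-M;E)$.

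An Euler structure $\ee$ and an orientation $\oo$ of $\det H^*(M,\partial_-M;\R)$ determine a nonzero vector
\[
\tau(E,\ee,\oo)\in\det H(E)\otimes(\det V)^{-\chi},
\]
the sign-refined torsion of Turaev and Farber--Turaev \cite{Tu,FT}. For $\chi\ne0$ it is taken in the base pointed form of \cite{Bu}. The following analytic descriptions of it are known.

(a) \emph{Its norm.} For closed $M$ and real $E$, Burghelea \cite{Bu} corrects the Ray--Singer metric by the integral of a Mathai--Quillen form and obtains a topological invariant. When $\chi=0$ he identifies it, by the Bismut--Zhang theorem \cite{BZ}, with $\tau$ modulo sign. See \cite{BH1} for further developments and \cite{BM} for the Ray--Singer metric of manifolds with boundary. For complex $E$ a metric gives no information on the phase.

(b) \emph{Its square.} If $E$ carries a nondegenerate symmetric bilinear form, Burghelea and Haller \cite{BH2} define a complex valued Ray--Singer torsion. It computes $\tau^2$ by the theorem of Su and Zhang \cite{SZ}, see also \cite{BH3}. Su \cite{Su} extended this to manifolds with boundary, with product structures near the boundary. The torsion of Cappell and Miller \cite{CM} needs no bilinear form, but computes the torsion of $E\oplus E^*$.

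(c) \emph{The vector, up to a locally constant phase.} For closed oriented $M$ of odd dimension, the refined torsion of Braverman and Kappeler \cite{BK1,BK2} agrees with $\tau$ up to an explicit factor and a phase which is constant on each component of the space of representations; see also \cite{Hu}. Farber \cite{Fa} describes, in odd dimensions, how the sign of the torsion changes when $E$ is deformed.

In this note we obtain $\tau$ itself, without any of these restrictions. Let $g$ be a Riemannian metric. The operators $d$ and $\delta=d^*$ act on $E$-valued forms through flat trivializations, as in \cite{CM}, so no Hermitian or bilinear structure is involved. Put $D=d+\delta$, with absolute boundary conditions on $\partial_+M$ and relative ones on $\partial_-M$, and let $\Delta_k$ be $D^2$ in degree $k$. For a vector field $X$ put $\hat c(X)=X^\flat\wedge{}+i_X$. To two flat bundles $E,F$ and a vector field $X$ representing $\ee$ we associate a vector
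\[
\Tan(E,F)\in\det H(E)\otimes(\det H(F))^{-1}.
\]
If $X$ has no zeros and $D_E,D_F$ are invertible, it is the number
\begin{equation}\label{intro}
\Tan(E,F)=\Det\bigl(\hat c(X)D|_{\Omega^{\ev}}\bigr)\prod_{k=0}^n(\Det\Delta_k)^{m_k},\qquad m_k=(-1)^{k+1}\lfloor k/2\rfloor .
\end{equation}
Here $\Det L$ is the zeta regularized quotient of the determinants of $L_E$ and $L_F$, with the spectral cut along the negative axis. All exponents are integers, so no square root has to be chosen. The general definition is \eqref{def}.

\begin{main}
Let $M$ be as above and let $E,F$ be arbitrary flat bundles.

{\rm(1)} $\Tan(E,F)$ depends only on $E$, $F$ and the Euler structure $\ee$. In particular it is independent of $g$, which need not be a product near the boundary.

{\rm(2)} For every $\oo$,
\[
\Tan(E,F)=\tau(E,\ee,\oo)\otimes\tau(F,\ee,\oo)^{-1}.
\]

Suppose now that $X\in\ee$ has no zeros, so that $\chi=0$. Let $\Pi_0$ be the projection onto the untwisted harmonic forms. Let $\psi$ be an isometry from the even onto the odd real harmonic forms, and $\oo$ the orientation it defines. On even forms put $\cA_E=\hat c(X)D_E$ and $\cA_0=\hat c(X)(D+\psi\Pi_0)$.

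{\rm(3)} If $M$ is closed and $D_E$ is invertible, then, with the usual zeta determinants,
\[
\tau(E,\ee,\oo)=\kappa^{-r}\,\det\cA_E\,\prod_k(\det\Delta_{E,k})^{m_k},\qquad
\kappa=\frac{\det\cA_0}{{\det}'(\Delta|_{\Omega^{\od}})^{1/2}} .
\]

{\rm(4)} If $E$ is the complexification of a flat orthogonal bundle and $H(E)=0$, then the sign of the real number $\tau(E,\ee,\oo)$ is $(-1)^{\nneg\cA_E+r\nneg\cA_0}$. Here $\nneg$ is the finite number of negative real eigenvalues, counted with algebraic multiplicity.
\end{main}

The torsion of the trivial bundle $F=M\times V$ is read off from $\oo$ and the integral cohomology of $(M,\partial_-M)$. Part (2) therefore gives the modulus, the phase and the sign of $\tau(E,\ee,\oo)$, on every component of the space of representations. The class of $\tau$ modulo sign, for real $E$, is the invariant of \cite{Bu}. No Mathai--Quillen correction appears: the whole metric anomaly is the $r$-th power of a number independent of $E$, as in part (3). Part (4) describes the sign by a count of eigenvalues.

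The proofs of (1), (2) and (4) use neither the Cheeger--M\"uller theorem nor the Bismut--Zhang theorem. Part (3) uses the former, for trivial coefficients, to evaluate $\kappa$.

Several ingredients are borrowed. Operators of the form $\hat c(X)D$ go back to Atiyah's work on the Kervaire semi-characteristic \cite{At}, see also \cite{Zh}. Splitting off a finite dimensional subcomplex of a non-selfadjoint operator follows \cite{BK1}. The relative trace of Section 2 is in the spirit of Lott's delocalized traces \cite{Lo}. Comparing two Witten deformations is the method of \cite{BFK1,Br}, and Steps 2 and 3 of Section 4 are a simple form of the Witten--Helffer--Sj\"ostrand theory \cite{HS,BZ}.

\section{Euler structures}

Fix a closed embedded disc $B\subset M\setminus\partial M$ centered at $m_0$. Over a neighborhood of $B$ every flat bundle is identified with the trivial bundle with fiber $V$. Let $\cV$ be the space of vector fields whose zeros lie in the interior of $B$ and which point strictly outward along $\partial_+M$ and strictly inward along $\partial_-M$. An \emph{Euler structure} is a homotopy class in $\cV$, cf.\ \cite{Tu} and \cite[\S1]{Bu}.

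A \emph{generalized triangulation} is a Morse--Smale pair $(f,g')$ with the following properties. The sets $\partial_-M$ and $\partial_+M$, when nonempty, are regular level sets, at which $f$ is minimal and maximal respectively. Near each critical point $x$, of index $k$, there are $g'$-Euclidean coordinates in which
\[
f=f(x)-\tfrac12(y_1^2+\dots+y_k^2)+\tfrac12(y_{k+1}^2+\dots+y_n^2).
\]
It \emph{represents} $\ee$ if $\grad_{g'}f\in\ee$; the critical points then lie in $B$. (In \cite{Bu} the opposite vector field is used as the label.)

\begin{lemma}\label{rep}
Every Euler structure is represented by a generalized triangulation with at least one critical point.
\end{lemma}

\begin{proof}
Take any generalized triangulation with a critical point, and move its critical points into the interior of $B$ by an isotopy. Let $M_0$ be the complement of that interior. It is connected and $\partial B$ is a free part of its boundary, so $(M_0,\partial M)$ has homotopy dimension at most $n-1$. Hence there is a single obstruction to a homotopy between two elements of $\cV$. It lies in
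\[
H^{n-1}(M_0,\partial M;\Z^{\rm or})\cong H_1(M_0,\partial B;\Z)\cong H_1(M;\Z)
\]
and is represented by the zeros of a generic homotopy. Transport $(f,g')$ by an isotopy which is fixed near $\partial M$, carries one critical point around a loop $\gamma$ and fixes the others. This changes the obstruction by $\pm[\gamma]$, so it can be made zero.
\end{proof}

\subsection*{Determinant lines}
For a finite dimensional $\Z/2$-graded space $W$ put $\det W=\Lambda^{\rm top}W^{\ev}\otimes(\Lambda^{\rm top}W^{\od})^{-1}$. We identify $\det W\otimes\det W'$ with $\det(W\oplus W')$ by listing the basis of $W$ first. An isomorphism $\psi:W^{\ev}\to W^{\od}$ defines the vector $[\psi]=w\otimes(\psi w)^{-1}\in\det W$, where $0\ne w\in\Lambda^{\rm top}W^{\ev}$. For $a\in GL(W^{\od})$,
\begin{equation}\label{scale}
[a\psi]=(\det a)^{-1}[\psi].
\end{equation}
Decompose a finite dimensional cochain complex as $K=H\oplus dK\oplus K'$ with $H\oplus dK=\ker d$. Let $j$ be the isomorphism from the even to the odd part of $dK\oplus K'$ which is $d$ on $K'$ and $(d|_{K'})^{-1}$ on $dK$. The formula $\varphi(h\otimes[j])=h$ defines the canonical isomorphism $\varphi:\det K\to\det H(K)$. It is independent of the decomposition, since two decompositions differ by a unipotent automorphism of the complex.\footnote{This is the sign-refined isomorphism of \cite[\S2.2]{FT}, written for cochains, up to conventions. There the bases are ordered degree by degree and the sign $(-1)^{\sum\alpha_q\beta_q}$ is inserted, where $\alpha_q,\beta_q$ are the partial sums of the $\dim K^q$ and of the $y_q=\dim H^q$. If $x_q$ is the rank of the differential between degrees $q-1$ and $q$, our reordering has parity $\sum_q\bigl(y_q(x_{q+1}+\sum_{i<q}x_i)+x_qx_{q+1}\bigr)$. Substitute $x_{q+1}\equiv\alpha_q+\beta_q$, $y_q\equiv\beta_q+\beta_{q-1}$ and $\beta_n\equiv\alpha_n$. The mixed terms then add up to $\sum\alpha_q\beta_q$. What remains is a sign depending only on the $\dim K^q$, which cancels in the torsion, and a sign depending only on the Betti numbers, which is a convention for $\det H$ and is $+1$ if $H=0$.}

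\subsection*{The Farber--Turaev torsion}
Let $(f,g')$ represent $\ee$, and orient the unstable manifolds $W_x$ of $-\grad_{g'}f$. Let $K(E)$ be the Morse cochain complex with coefficients in $E$. We use two standard facts; see Laudenbach's appendix to \cite{BZ}, and \cite{BFK2} for the case with boundary.
\begin{itemize}
\item The closure of $W_x$ contains, besides $x$, only critical points of smaller index.
\item Integration over the $W_x$ is continuous in the supremum norm. It defines a chain map $\Int:\Omega(M,\partial_-M;E)\to K(E)$ which induces the de Rham isomorphism. Here $\Omega(M,\partial_-M;E)$ consists of the smooth forms whose pullback to $\partial_-M$ vanishes.
\end{itemize}

The trivialization over $B$ identifies the graded vector space underlying $K(E)$ with $K=K(\R)\otimes V$, for every $E$. This is the identification by a spray contained in $B$. Order and orient the cells so that they define a vector $c_0\in\det K(\R)$ for which $\tau_0=\varphi(c_0)$ is positive for $\oo$. With a basis $e=(e_1,\dots,e_r)$ of $V$ and the lexicographic order we get a vector $c_0^e\in\det K$. The torsion is
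\[
\tau(E,\ee,\oo)=\varphi_{K(E)}(c_0^e)\otimes(e_1\wedge\dots\wedge e_r)^{-\chi}.
\]
This is the description by generalized triangulations used in \cite[\S3]{Bu}; see also \cite{Tu,BH1}. For the trivial bundle $\varphi(c_0^e)=\tau_0^e$, and $\tau_0$ is determined by $\oo$ and the integral cohomology. For any nonzero $c\in\det K$,
\begin{equation}\label{comb}
\tau(E,\ee,\oo)\otimes\tau(F,\ee,\oo)^{-1}=\varphi_{K(E)}(c)\otimes\varphi_{K(F)}(c)^{-1}.
\end{equation}

\section{Relative determinants}

Let $\nu$ be the outward unit normal and $N$ a finite dimensional graded space, which we regard as located on $B$. Let $\cH$ be the direct sum of $N$ and the complex $L^2$-forms on $M$. Let $\cD\subset\cH$ be the direct sum of $N$ and the $H^1$-forms satisfying
\[
i_\nu\alpha=0\ \text{ on }\partial_+M,\qquad \nu^\flat\wedge\alpha=0\ \text{ on }\partial_-M,
\]
with the $H^1$-norm. The inclusion $\cD\to\cH$ is in the Schatten class of order $n+1$. The spaces $\cH_E,\cD_E$ are defined in the same way with $E$-valued forms and $N_V=N\otimes V$. We write $p_k$ for the projection onto $k$-forms, and $1_B$ for the projection onto $N$ and the forms supported in $B$. Everything in this section applies equally to the even parts of these spaces.

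\subsection*{The relative trace}
Measure distances in $M$ by counting only the part of a path which lies outside $B$. Loops which are short in this sense are contractible. So parallel transport trivializes $E$ over every set of small diameter. A \emph{cutoff} is a smooth function which is constant near $B$; it acts on $N$ by this constant. A bounded operator $P$ on $\cH$ has \emph{propagation} $\le\varepsilon$ if $uPv=0$ for all cutoffs whose supports are more than $\varepsilon$ apart.

For small $\varepsilon$ such an operator has a twist $P^E=\sum_{i,j}(u_iPu_j)\otimes1$, where $(u_i)$ is a fine partition of unity by cutoffs and each term is formed in a flat trivialization. The twist is independent of the partition, and $(PP')^E=P^EP'^E$. It is bounded in the operator norm and in the trace norm. It is of trace class if and only if $P$ is, and then $\Tr P^E=r\Tr P$.

Call a pair $T=(T_E,T_F)$ of bounded operators \emph{matched} if for every small $\varepsilon$ there is a $P$ of propagation $\le\varepsilon$ such that $T_E-P^E$ and $T_F-P^F$ are of trace class. Put
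\[
\tr T=\Tr(T_E-P^E)-\Tr(T_F-P^F).
\]

\begin{lemma}
The matched pairs form an algebra, and $\tr$ is a well defined trace on it. It vanishes on pairs $(P^E,P^F)$, and equals $\Tr T_E-\Tr T_F$ on pairs of trace class operators.
\end{lemma}

\begin{proof}
Two choices $P,P'$ for the same pair differ by a trace class operator, and $\Tr(P-P')^E=\Tr(P-P')^F$. If $P,P'$ serve for $T,T'$, then $PP'$ serves for $TT'$. Finally $[T_E,T'_E]-[P,P']^E$ is a sum of commutators with one entry of trace class, and likewise for $F$.
\end{proof}

A family of matched pairs is \emph{smooth} if $P$ can be chosen smooth in the operator norm, with remainders smooth in the trace norm. Products of smooth families are smooth, and $\tr$ commutes with differentiation.

An operator $L$ is \emph{supported in $B$} if $L=uL=Lu$ for every cutoff $u$ equal to $1$ near $B$. It then commutes with all cutoffs. A bounded operator $L:\cD\to\cH$ is \emph{local} if it is the sum of a differential operator of order $\le1$ and an operator supported in $B$. It has obvious twists $L_E,L_F$, and we write $L$ for this pair as well. For a cutoff $u$, the commutator $[L,u]$ is a bundle map supported in $\supp du$.

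\begin{lemma}\label{par}
Let $L,L'$ be local, and suppose that $L,L_E,L_F$ are invertible.

{\rm(a)} The pair $L'L^{-1}$ is matched, and it is smooth if $L,L'$ depend smoothly on parameters.

{\rm(b)} Let $L,L'$ vary in a family with a parameter $\sigma\to\infty$. Suppose that the principal symbol of $L$ is bounded outside $B$ and that the three inverses are $O(\sigma^{-1})$ on $\cH$. Suppose also that the inverses, as maps $\cH\to\cD$, and $L'$, as a map $\cD\to\cH$, grow at most polynomially in $\sigma$. Then
\[
\tr(L'L^{-1})=O(\sigma^{-\infty}),\qquad \|1_BL_E^{-1}1_B-1_BL_F^{-1}1_B\|_1=O(\sigma^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $R=L^{-1}$ be the untwisted inverse. Take a fine partition of unity by cutoffs $u_i$, and cutoffs $v_i$ of small support with $v_i=1$ near $\supp u_i$. Then $R'=\sum v_iRu_i$ has small propagation, and $LR'=1+Z$ with $Z=\sum[L,v_i]Ru_i$.

Given $i$ and $q\ge n+1$, choose cutoffs $w_1,\dots,w_q=v_i$ with $w_1=1$ near $\supp u_i$ and $w_{j+1}=1$ near $\supp w_j$. Put $b_j=[L,w_j]$. From $[R,w_j]=-Rb_jR$ and the supports we obtain
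\[
b_qRu_i=\pm\, b_qR\,b_{q-1}R\cdots b_1Ru_i .
\]
Hence $\|Z\|_1\le{\rm const}_q\,\|R\|_{\cH\to\cD}^{n+1}\|R\|^{q-n-1}$, and in case (b) this gives $\|Z\|_1=O(\sigma^{-\infty})$. Twisting $LR'=1+Z$ yields
\[
L'_EL_E^{-1}-(L'R')^E=-L'_EL_E^{-1}Z^E,
\]
and the same for $F$. All assertions follow, since $1_BR'^E1_B=1_BR'1_B\otimes1=1_BR'^F1_B$.
\end{proof}

\subsection*{Determinants}
A local operator $L^0$ is \emph{sectorial} if, for large $\lambda$ with $|\arg\lambda|\le\pi/4$, the operator $L^0+\lambda$ and its twists are invertible with inverses $O(|\lambda|^{-1})$. By the resolvent identity these inverses are uniformly bounded as maps $\cH\to\cD$. So the estimates persist, locally uniformly, in smooth families, and also under bounded perturbations. We consider two kinds of pairs:
\begin{itemize}
\item[(I)] $L=L^0+Y$, with $L^0$ sectorial and $Y=(Y_E,Y_F)$ a pair of bounded operators of finite rank;
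\item[(II)] $L=Q^2$ restricted to $k$-forms, where $N=0$, both $\pm iQ$ are of kind (I), and $Q^2$ commutes with $p_k$.
\end{itemize}

Let $L$ be of kind (I). Put $R_0=(L^0+\lambda_0)^{-1}$ with $\lambda_0$ large, and $U=Y+\lambda-\lambda_0$. Wherever $L+\lambda$ is invertible,
\[
(L+\lambda)^{-1}=\sum_{j=0}^nR_0(-UR_0)^j+(L+\lambda)^{-1}(-UR_0)^{n+1},
\]
and $(UR_0)^{n+1}$ is of trace class. Thus $L'(L+\lambda)^{-1}$ is matched for every local $L'$, smoothly in all parameters. By Lemma \ref{par}(b) and the resolvent identity, as $\lambda\to\infty$ in the sector,
\begin{equation}\label{decay}
\tr(L+\lambda)^{-1}=O(|\lambda|^{-2}),\qquad \tr L'(L+\lambda)^{-1}=O(|\lambda|^{-1}).
\end{equation}
The first estimate also holds with a factor $p_k$ inserted. For kind (II) we use
\begin{equation}\label{square}
(Q^2+\mu^2)^{-1}=R_+R_-=\frac i{2\mu}(R_+-R_-),\qquad R_\pm=(Q\pm i\mu)^{-1}.
\end{equation}
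In both cases $\theta(\lambda)=\tr(L+\lambda)^{-1}$ is holomorphic off a discrete set and is $O(|\lambda|^{-3/2})$ in the sector.

Suppose $L_E$ and $L_F$ are invertible. With their eigenvalues $z_E,z_F$, counted with algebraic multiplicity and with arguments in $(-\pi,\pi]$, put
\[
\zeta(s)=\sum z_E^{-s}-\sum z_F^{-s}.
\]

\begin{prop}\label{det}
{\rm(a)} Both series converge for $\Rea s>n+1$, and $\zeta$ extends holomorphically to $\Rea s>-1/2$. Moreover
\[
\Det L:=e^{-\zeta'(0)}=\exp\Bigl(-\int_0^\infty\theta(\lambda)\,d\lambda\Bigr),
\]
where the integral is taken along any ray with $|\arg\lambda|<\pi/4$ on which $L+\lambda$ is invertible.

{\rm(b)} If $L$ is of kind {\rm(I)}, $Y'$ is a pair of finite rank and $L+Y'$ is invertible, then
\[
\Det(L+Y')=\Det L\cdot\det(1+Y'_EL_E^{-1})\big/\det(1+Y'_FL_F^{-1}).
\]

{\rm(c)} In a smooth invertible family, the derivative of $\log\Det L$ is $\tr(\dot LL^{-1})$ for kind {\rm(I)}, and $\tr\bigl(\dot Q(Q^{-1}p_k+p_kQ^{-1})\bigr)$ for kind {\rm(II)}.
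\end{prop}

\begin{proof}
(a) Convergence follows from Weyl's inequality. Only finitely many eigenvalues satisfy $|\arg(-z)|\le\pi/4$. Changing their arguments by multiples of $2\pi$ does not affect $e^{-\zeta'(0)}$, so we may put the cut opposite to the given ray. Let $q=n+2$. By Lidskii's theorem and the Beta integral, for $n+1<\Rea s<q$,
\[
\zeta(s)=\frac{\Gamma(q)}{\Gamma(s)\Gamma(q-s)}\int_0^\infty\lambda^{q-1-s}\tr(L+\lambda)^{-q}\,d\lambda .
\]
Now $\tr(L+\lambda)^{-q}=(-1)^{q-1}\theta^{(q-1)}(\lambda)/(q-1)!$, which is $O(|\lambda|^{-q-1/2})$ by Cauchy's estimates. This gives the continuation. Integration by parts gives $\zeta'(0)=\int_0^\infty\theta\,d\lambda$.

(b) The function $\det(1+Y'_E(L_E+\lambda)^{-1})$ tends to $1$ at infinity. Its logarithmic derivative is $\Tr\bigl((L_E+Y'_E+\lambda)^{-1}-(L_E+\lambda)^{-1}\bigr)$. The same holds for $F$. Apply (a).

(c) For kind (I), cyclicity gives
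\[
\dot\theta=-\tr\dot L(L+\lambda)^{-2}=\partial_\lambda\tr\dot L(L+\lambda)^{-1}.
\]
For kind (II), with $\lambda=\mu^2$, we have $R_+p_kR_+-R_-p_kR_-=-2i\mu(Qp_k+p_kQ)(Q^2+\lambda)^{-2}$. So \eqref{square} gives
\[
\dot\theta=-\frac i{2\mu}\tr\dot Q(R_+p_kR_+-R_-p_kR_-)=\partial_\lambda\tr\dot Q(Qp_k+p_kQ)(Q^2+\lambda)^{-1}.
\]
In both cases the expression under $\partial_\lambda$ tends to zero at infinity, locally uniformly in the family, by \eqref{decay}. For kind (II) use here $2Q(Q^2+\lambda)^{-1}=R_++R_-$. Integrate along the ray.
\end{proof}

If $M$ is closed and $L$ is an elliptic differential operator plus a smoothing operator, each of the two series has its own continuation, regular at $0$, by \cite{Se}. Then $\Det L=\det L_E/\det L_F$.

\begin{lemma}\label{inB}
Let $L$ be local and sectorial, and let $W$ be a bounded operator supported in $B$. Suppose that $L$ and $L+W$ are invertible for $E$ and $F$. Put $k_E=WL_E^{-1}1_B$ and $k_F=WL_F^{-1}1_B$, both acting on $1_B\cH\otimes V$. Then $k_E-k_F$ is of trace class and
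\[
\Det(L+W)=\Det L\cdot\det\bigl((1+k_E)(1+k_F)^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
For a matched pair $T$, the operator $1_BT_E1_B-1_BT_F1_B$ is of trace class, with trace $\tr(1_BT1_B)$. This gives the first claim. Replace $W$ by $zW$, and let $z$ run from $0$ to $1$ along a path avoiding the discrete set where $1+zk_E$ or $1+zk_F$ is not invertible. By Proposition \ref{det}(c), the logarithmic derivative of the left side is
\[
\tr\bigl(W(L+zW)^{-1}1_B\bigr)=\Tr\bigl(k_E(1+zk_E)^{-1}-k_F(1+zk_F)^{-1}\bigr).
\]
This is also the logarithmic derivative of the right side.
\end{proof}

\section{The invariant $\Tan(E,F)$}

For later use we allow a weight $w\in C^\infty(M;\R)$ and put
\[
\delta=e^wd^*e^{-w}=d^*+i_{\grad w},\qquad D=d+\delta,\qquad\Delta=D^2,
\]
where $D$ has domain $\cD$. Write $D^+$ for its restriction to even forms. For estimates we use Hermitian structures on $E$ and $F$ which are constant over $B$. Then $D_E$ differs by a bundle map from the de Rham operator formed with the Hermitian adjoint of $d$. The latter is selfadjoint on $\cD_E$ and satisfies the elliptic estimates
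\begin{equation}\label{ell}
\|\alpha\|_{H^{j+1}}\le{\rm const}_j\,(\|D\alpha\|_{H^j}+\|\alpha\|),\qquad\alpha\in\cD_E,
\end{equation}
see \cite{Sch}. In particular $\pm iD$ are sectorial and $D^+$ has index $\chi$.

Choose $b>0$ so that $D_E$ and $D_F$ have no eigenvalue of modulus $b$. Let $\Pi$ be the pair of Riesz projections for $|z|<b$, and $S_E,S_F$ their finite dimensional images.

\begin{lemma}\label{sub}
$\Delta$ preserves degrees, $S_E$ is a subcomplex of $\Omega(M,\partial_-M;E)$, and $\Pi_E$ is a chain map homotopic to the identity.
\end{lemma}

\begin{proof}
The condition $i_\nu\alpha=0$ is preserved by $\delta$, and $\nu^\flat\wedge\alpha=0$ is preserved by $d$. So the domain of $\Delta$ consists of the $H^2$-forms $\alpha$ with $\alpha,d\alpha,\delta\alpha\in\cD_E$. This space is graded and $\Delta=d\delta+\delta d$ on it.

Let $\alpha\in\Omega(M,\partial_-M;E)$ and $\beta=(\Delta+\lambda)^{-1}\alpha$. Then $d\beta\in\cD_E$. The form $Dd\beta=\delta d\beta$ satisfies the condition on $\partial_+M$, because $d\beta$ does. It satisfies the condition on $\partial_-M$, because it equals $\alpha-\lambda\beta-d\delta\beta$. Hence $d\beta$ is in the domain of $\Delta$, and $(\Delta+\lambda)d\beta=d\alpha$. Thus $d$ commutes with the resolvent, hence with $\Pi$ and $\Delta^{-1}(1-\Pi)$. The homotopy is $\delta\Delta^{-1}(1-\Pi)$.
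\end{proof}

Put $c(\xi)=\xi\wedge{}-i_\xi$. This operator is skew and anticommutes with the symmetric operator $\hat c(X)$, and $D$ has principal symbol $ic(\xi)$. For $X\in\cV$ and $\alpha\in H^1$, Green's formula gives
\begin{equation}\label{green}
2\Rea(D\alpha,\hat c(X)\alpha)=\int_{\partial M}\langle c(\nu)\alpha,\hat c(X)\alpha\rangle+O(\|\alpha\|^2).
\end{equation}
If $\alpha\in\cD_E$, the integrand equals $|\langle X,\nu\rangle|\,|\alpha|^2\ge0$.

At its zeros $\hat c(X)$ is not invertible, and we repair this inside $B$. A \emph{multiplier} for $X$ is an operator $C=\hat c(X)+C_0$ from odd to even forms. Here $C_0$ is a classical pseudodifferential operator of order $0$ whose kernel has compact support in the interior of $B\times B$. Its principal symbol is required to be $a(x)\,ic(\xi)/|\xi|$, with a smooth function $a\ge0$ which is positive at the zeros of $X$. For given $g$ and $X$ the multipliers form a nonempty convex set. If $X$ has no zeros one may take $C_0=0$.

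The symbol of $C$ has square $|X|^2+a^2>0$, so $C$ is Fredholm. Outside a compact subset of the interior of $B$ it is an invertible bundle map. So $\ker C$ and $\ker C^*$ consist of smooth forms supported in that subset.

\begin{lemma}\label{acc}
For $\alpha\in\cD_E^{\ev}$ one has $\Rea(CD^+\alpha,\alpha)\ge-{\rm const}\,\|\alpha\|^2$. The operator $CD^+$ is sectorial, and $C$ has index $-\chi$.
\end{lemma}

\begin{proof}
The operators $C_0D$ and $DC_0^*$ have the scalar principal symbol $a|\xi|\ge0$. The inequality follows from the sharp G\aa rding inequality and \eqref{green}. Since $C$ and $D^+$ are Fredholm, so is $CD^++\lambda:\cD_E^{\ev}\to\cH_E^{\ev}$.

Let $\lambda$ be real and large, and let $\beta$ be orthogonal to the image. Then $\gamma=C^*\beta$ lies in the domain $\cD_E$ of $D^*$, and $D^*\gamma=-\lambda\beta$. By ellipticity $\beta\in H^1$. On the boundary $\gamma=\hat c(X)\beta$, and therefore
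\[
\langle c(\nu)\beta,\hat c(X)\beta\rangle=-|X|^{-2}\langle c(\nu)\gamma,\hat c(X)\gamma\rangle\le0 .
\]
Since $D\hat c(X)+\hat c(X)D$ and $D^*-D$ are bounded, \eqref{green} and G\aa rding's inequality give $\Rea(D^*C^*\beta,\beta)\ge-{\rm const}\,\|\beta\|^2$. Hence $\beta=0$. So $CD^+$ has index zero, and for large $\Rea\lambda$ the inverse of $CD^++\lambda$ exists and has norm at most $(\Rea\lambda-{\rm const})^{-1}$.
\end{proof}

A \emph{completion} of $C$ consists of a graded space $N$ and an isomorphism $\widehat C:\cH^{\od}\to\cH^{\ev}$ such that $\widehat C-(C\oplus0)$ has finite rank and is built from vectors of $N$ and smooth forms with compact support in the interior of $B$. For example one can take $N^{\ev}=\ker C$ and $N^{\od}=\ker C^*$. Both $\widehat C$ and $\widehat C^{-1}$ have propagation zero.

By Lemma \ref{acc}, $\dim N^{\ev}-\dim N^{\od}=-\chi$. By Lemma \ref{sub} we can therefore choose isomorphisms
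\[
\psi_E:(N_V\oplus S_E)^{\ev}\to(N_V\oplus S_E)^{\od},\qquad\psi_F:(N_V\oplus S_F)^{\ev}\to(N_V\oplus S_F)^{\od}.
\]
Extend $\Pi$ by the identity and $D$ by zero on $N_V$, and put
\[
\Theta=D^+(1-\Pi)+\psi\Pi,\qquad Q=D(1-\Pi)+\Pi\quad(\text{the latter on forms only}).
\]
Then $\widehat C\Theta$ is invertible and of kind (I). The restriction $\Delta_k'$ of $Q^2=\Delta(1-\Pi)+\Pi$ to $k$-forms is invertible and of kind (II). We have $\varphi[\psi_E]\in\det N_V\otimes\det H(E)$, and likewise for $F$. The factors $\det N_V$ cancel in the following definition:
\begin{equation}\label{def}
\Tan(E,F)=\Det(\widehat C\Theta)\,\prod_k(\Det\Delta_k')^{m_k}\cdot\varphi[\psi_E]\otimes\varphi[\psi_F]^{-1}.
\end{equation}
With $w=0$, $C=\hat c(X)$, $N=0$ and $\Pi=0$ this is \eqref{intro}. The exponents are chosen so that
\begin{equation}\label{mk}
m_k+m_{k+1}=0\ \text{ for $k$ even},\qquad m_k+m_{k+1}=-1\ \text{ for $k$ odd}.
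\end{equation}

\begin{prop}\label{choices}
The vector \eqref{def} is independent of $\psi$, of the completion and of $b$.
\end{prop}

\begin{proof}
Replacing $\psi_E$ by $a\psi_E$ multiplies $\Det(\widehat C\Theta)$ by $\det a$, by Proposition \ref{det}(b). This is compensated by \eqref{scale}. The same holds for $\psi_F$.

Replace $N$ by $N'\oplus N$, $\widehat C$ by $j\oplus\widehat C$ and $\psi$ by $j^{-1}\oplus\psi$, where $j:N'^{\od}\to N'^{\ev}$ is an isomorphism. This changes nothing. So we may assume that two completions have the same $N$. They then differ by a factor $1+Y$ with $Y$ of finite rank and supported in $B$. It contributes $\det(1+Y)^r$ for both $E$ and $F$, and these factors cancel.

If $b$ is increased, $S_E$ becomes $S_E\oplus S'$ with $\Delta$ invertible on $S'=dS'\oplus\delta S'$. Extend $\psi_E$ by $D^+|_{S'}$, and do the same for $F$. Then $\Theta$ is unchanged. Let $\ell$ be the determinant of $\delta d$ on $(\delta S')^{\od}$. On $S'^{\ev}$ the map $D^+$ is the map $j$ of Section 1, followed by $\delta d$ on $(\delta S')^{\od}$. So $\varphi[\psi_E]$ is multiplied by $\ell^{-1}$. On the other hand $\prod_k\det(\Delta_k|_{S'})^{m_k}=\ell^{-1}$ by \eqref{mk}, and this factor is removed from the product in \eqref{def}. The two changes cancel, and likewise for $F$.
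\end{proof}

\begin{prop}\label{deform}
The vector \eqref{def} is constant along every smooth path of data $(g,w,X,C)$ for which $g$ is fixed near $\partial M$.
\end{prop}

\begin{proof}
The space $\cD$ is fixed. We compute the derivative at the parameter value $s=0$. Nearby we can keep $b$ and $\widehat C-C$ fixed. Then $\Pi_s$ is smooth, with values in the finite rank maps $\cH\to\cD$.

Put $U_s=\Pi_s\Pi_0+(1-\Pi_s)(1-\Pi_0)$ and $\psi_s=U_s\psi_0U_s^{-1}$, where in this proof the subscript $0$ refers to $s=0$. By Lemma \ref{sub}, $U_s$ maps the subcomplex $S_0$ isomorphically onto $S_s$ and induces the identity of the cohomology. So $\varphi[\psi_s]$ is constant.

The operators $\dot\Pi$ and $\dot U$ have finite rank and are off-diagonal for the decomposition defined by $\Pi$. Up to terms of this type, $\dot\Theta$ and $\dot Q$ equal $\dot\delta(1-\Pi)$. Such terms have zero trace against the block diagonal operators $\Theta^{-1}$, $Q^{-1}p_k$ and $p_kQ^{-1}$.

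Put $G=D^{-1}(1-\Pi)$ and $t_k=\tr(p_k\dot\delta G)$. Since $\dot\delta$ lowers the degree by one, $t_{-1}=t_n=0$, and Proposition \ref{det}(c) gives
\[
(\log\Det\Delta_k')^{\displaystyle\cdot}=\tr\bigl(\dot\delta(Gp_k+p_kG)\bigr)=t_k+t_{k-1}.
\]
The pair $\dot C\widehat C^{-1}$ is the twist of an operator of propagation zero, so its relative trace vanishes. Hence
\[
(\log\Det\widehat C\Theta)^{\displaystyle\cdot}=\tr(\dot C\widehat C^{-1})+\tr(\widehat C\dot\Theta\Theta^{-1}\widehat C^{-1})=\sum_{k\ \rm odd}t_k .
\]
By \eqref{mk}, $\sum_km_k(t_k+t_{k-1})=-\sum_{k\ \rm odd}t_k$. So the total derivative is zero.
\end{proof}

\section{Proof of the Main Theorem}

\subsection*{Proof of (1) and (2)}
Start with any data $(g,w,X,C)$ with $X\in\ee$, and any generalized triangulation $(f,g')$ representing $\ee$. One exists by Lemma \ref{rep}. We show that \eqref{def} equals the right side of \eqref{comb}. Since that side does not involve the data, this proves both statements.

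\smallskip\noindent\emph{Step 1: the deformation.}
By Proposition \ref{deform} we may assume that $w=0$, that $g=g'$ near the critical points, and that $X=\grad_gf$. Indeed $g$ is changed only inside $B$, and $\grad_gf$ is linearly homotopic in $\cV$ to $\grad_{g'}f$. The multiplier can be carried along after first making $a$ positive on a compact set containing all the zeros that occur.

Fix a completion $\widehat C$. By the same proposition we may compute \eqref{def}, for any $t\ge0$, with the weight $2tf$ and the completed multiplier $e^{tf}\widehat Ce^{-tf}$; here $e^{tf}$ acts as the identity on $N$. Conjugation by $e^{tf}$ does not change eigenvalues. It turns these data into $\widehat C$ and the Witten operator
\[
D_t=D+t\,\hat c(X).
\]
Thus the determinants in \eqref{def} may be formed with $D_t$ and $\widehat C$, provided the spectral subspace $S_t$ of $D_t$ is mapped to the de Rham complex by $e^{tf}$. We let $t\to\infty$. Estimates stated for $E$ hold also for $F$ and for the trivial line bundle.

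\smallskip\noindent\emph{Step 2: the small eigenvalues.}
For a critical point $x$ of index $k$, let $\omega_{x,t}$ be the $L^2$-normalization of
\[
\rho(y)\,e^{-t|y|^2/2}\,dy_1\wedge\dots\wedge dy_k .
\]
Here $\rho\ge0$ equals $1$ near $0$ and is supported in a small ball inside $B$. These forms define an isometry $J_t:K\to\cH_E$. The projection $\pi_t=J_tJ_t^*$ is supported in $B$. Without the factor $\rho$ the form is annihilated by $D_t$, so
\begin{equation}\label{quasi}
D_t^jJ_t=O(t^{-\infty}),\qquad j\ge1.
\end{equation}

Let $D_t^h$ be the selfadjoint Witten operator defined by the Hermitian structure. The difference $D_t-D_t^h$ is a bundle map which is independent of $t$ and vanishes over $B$. By \eqref{green},
\[
\|D_t^h\alpha\|^2\ge t^2\|\,|X|\alpha\|^2-{\rm const}\cdot t\,\|\alpha\|^2,\qquad\alpha\in\cD_E .
\]
In a Morse chart $(D_t^h)^2$ is the harmonic oscillator whose kernel is spanned by the Gaussian above, tensored with $V$, and whose other eigenvalues are at least $2t$. For a fixed partition $\sum\rho_j^2=1$ we have
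\[
\|D_t^h\alpha\|^2=\sum\|D_t^h\rho_j\alpha\|^2-\sum\|\,|d\rho_j|\,\alpha\|^2 .
\]
Take one $\rho_j$ in each Morse chart, equal to $1$ near the critical point, and one vanishing near all critical points. It follows that $\|D_t^h\alpha\|\ge{\rm const}\sqrt t\,\|\alpha\|$, with a positive constant, for large $t$ and $\alpha\in\cD_E\cap\ker\pi_t$.

Put $D_t'=(1-\pi_t)D_t(1-\pi_t)$, a local operator. By \eqref{quasi} and the symmetry of $D_t$ over $B$, the operator $D_t-D_t'$ has bounded rank and is $O(t^{-\infty})$. On $\ker\pi_t$, the operator $D'_t$ is a uniformly bounded perturbation of a selfadjoint operator with a spectral gap of order $\sqrt t$ around $0$. Therefore
\begin{equation}\label{gap}
\bigl\|(D_t'-z)^{-1}|_{\ker\pi_t}\bigr\|\le{\rm const}\,(t+|z|^2)^{-1/2}\qquad\text{if }|z|\le1\text{ or }z\in i\R .
\end{equation}
So we may take $b=1$. Integrating the resolvents over $|z|=1$ gives
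\begin{equation}\label{proj}
\Pi_t-\pi_t=O(t^{-\infty}),\qquad D_t\Pi_t=O(t^{-\infty}).
\end{equation}
Hence $\Pi_tJ_t:K\to S_t$ is a graded isomorphism. The ranks are bounded, so \eqref{proj} holds in the trace norm as well.

For a unit vector $v\in K$, all the forms $D_t^j(1-\Pi_t)J_tv$, $j\ge0$, lie in $\cD_E$. They are $O(t^{-\infty})$ in $L^2$, by \eqref{quasi} and \eqref{proj}. Induction with \eqref{ell}, which loses one power of $t$ at each step, gives the same in every Sobolev norm. In particular
\begin{equation}\label{sup}
\Pi_tJ_t-J_t=O(t^{-\infty})\quad\text{in the supremum norm.}
\end{equation}

\smallskip\noindent\emph{Step 3: the vector in the determinant line.}
Consider the graded endomorphism $I_{t,E}=\Int\circ\, e^{tf}\Pi_tJ_t$ of $K$. On $W_x$ we have $e^{tf}\le e^{tf(x)}$. If $\rho$ has small support, $W_x$ misses the support of $\omega_{x',t}$ for every other critical point $x'$ of the same index. It meets the support of $\omega_{x,t}$ only in the coordinate $k$-plane. So \eqref{sup} gives
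\[
I_{t,E}=\Lambda_t\,(1+O(t^{-\infty})).
\]
Here $\Lambda_t$ is diagonal with the scalar entries $\int_{W_x}e^{tf}\omega_{x,t}$, which are asymptotic to nonzero multiples of $e^{tf(x)}t^{n/4-k/2}$. It is the same for $E$ and $F$. In particular $\Int:e^{tf}S_t\to K(E)$ is an isomorphism of complexes for large $t$.

Fix an isomorphism $\psi^0$ from the even to the odd part of $N\oplus K(\R)\otimes\mathbb C$, and tensor it with $V$. Extend $J_t$ and $\Pi_tJ_t$ by the identity on $N_V$. For both $E$ and $F$ choose
\[
\psi=\sqrt t\;(\Pi_tJ_t)\,\psi^0\,(\Pi_tJ_t)^{-1}.
\]
Then $\varphi[\psi_E]$ equals $\varphi_{K(E)}[\sqrt t\,\psi^0]$ times the graded determinant of $I_{t,E}$, and likewise for $F$. The quotient of the two graded determinants tends to $1$. Hence
\[
\varphi[\psi_E]\otimes\varphi[\psi_F]^{-1}\longrightarrow\varphi_{K(E)}(c)\otimes\varphi_{K(F)}(c)^{-1}.
\]
It remains to show that each determinant in \eqref{def} tends to $1$.

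\smallskip\noindent\emph{Step 4: the Laplacians.}
The spaces $S_{t,E}$ and $S_{t,F}$ have the same dimension in each degree. So $\Det\Delta_k'$ is unchanged if $Q$ is replaced by $Q_t=D_t(1-\Pi_t)+\sqrt t\,\Pi_t$. By \eqref{proj}, $Q_t$ differs from the local operator $D_t'+\sqrt t\,\pi_t$ by $O(t^{-\infty})$ in the trace norm. By \eqref{gap} and \eqref{ell}, Lemma \ref{par}(b) applies to $D_t'+\sqrt t\,\pi_t\pm i\mu$ for $\mu\ge0$, with $\sigma=(t+\mu^2)^{1/2}$. Thus
\[
\tr p_k(Q_t\pm i\mu)^{-1}=O(\sigma^{-\infty})+O(t^{-\infty})\,\sigma^{-2}.
\]
By \eqref{square} and Proposition \ref{det}(a),
\[
\Det\Delta_k'=\exp\Bigl(-i\int_0^\infty\tr p_k\bigl((Q_t+i\mu)^{-1}-(Q_t-i\mu)^{-1}\bigr)\,d\mu\Bigr)\longrightarrow1 .
\]

\smallskip\noindent\emph{Step 5: the first order determinant.}
Put $\Theta_t^0=(D_t')^++\sqrt t\,J_t\psi^0J_t^*$. This operator is local, and its inverse is $O(t^{-1/2})$ by \eqref{gap}. By \eqref{proj} it differs from $\Theta$ by an operator of bounded rank and of size $O(t^{-\infty})$. By Proposition \ref{det}(b) it suffices to show that $\Det(\widehat C\Theta_t^0)\to1$.

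For a large constant $\Lambda$ consider the local operator
\[
L_t=CD_t^++\Lambda t\,1_B=CD^++t|X|^2+t\,C_0\hat c(X)+\Lambda t\,1_B ,
\]
where the terms other than $\Lambda t\,1_B$ act by zero on $N$. The operator $C_0\hat c(X)$ is supported in $B$, and $|X|$ is bounded below outside $B$. So Lemma \ref{acc} gives $\Rea(L_t\alpha,\alpha)\ge{\rm const}\cdot t\,\|\alpha\|^2$, with a positive constant, for large $t$. Lemma \ref{par}(b) therefore applies to $L_t+\lambda$ for $\lambda\ge0$, with $\sigma=t+\lambda$. By Proposition \ref{det}(a), $\Det L_t\to1$.

The difference $W=\widehat C\Theta_t^0-L_t$ is bounded, of norm $O(t)$, and supported in $B$. In the notation of Lemma \ref{inB}, we have $\|k_E-k_F\|_1=O(t^{-\infty})$ by Lemma \ref{par}(b), while
\[
(1+k_F)^{-1}=1-W(\widehat C\Theta_t^0)_F^{-1}1_B=O(t^{1/2}).
\]
Consequently
\[
\Det(\widehat C\Theta_t^0)=\Det L_t\cdot\det\bigl(1+(k_E-k_F)(1+k_F)^{-1}\bigr)\longrightarrow1 .
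\]

The vector \eqref{def} does not depend on $t$. By Steps 3--5 it converges to the right side of \eqref{comb}, and hence equals it. \qed

\subsection*{Proof of (3)}
Take $F=M\times V$, $w=0$, $C=\hat c(X)$, $N=0$ and $b$ small. Then $\Pi_E=0$ and $\Pi_F=\Pi_0\otimes1$, and we choose $\psi_F=\psi\otimes1$. Write $\tau_0=a_0[\psi]$ with $a_0>0$, so that $\tau(F,\ee,\oo)=a_0^r[\psi\otimes1]$. Part (2) becomes
\begin{equation}\label{last}
\tau(E,\ee,\oo)=a_0^r\,\Det(\cA_E,\cA_0\otimes1)\prod_k(\Det\Delta_k')^{m_k}.
\end{equation}
So far $M$ need not be closed. If it is, each $\Det$ is a quotient of zeta determinants. The Cheeger--M\"uller theorem for the trivial line bundle \cite{Ch,Mu} (for nonorientable $M$ see \cite[Theorem 0.2]{BZ}) states that $\tau_0$ has Ray--Singer norm one, that is,
\[
a_0=\prod_k{\det}'(\Delta_k)^{(-1)^{k+1}k/2},
\]
with the untwisted Laplacians. The difference $(-1)^{k+1}k/2-m_k$ is $1/2$ for odd $k$ and $0$ for even $k$. So \eqref{last} is the asserted formula. \qed

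\subsection*{Proof of (4)}
Now $D_E$ is selfadjoint and invertible, so \eqref{last} applies and every $\Det\Delta_k'$ is positive. The operators $\cA_E$ and $\cA_0$ are real, so their nonreal eigenvalues occur in conjugate pairs. They are finite rank perturbations of sectorial operators, so they have only finitely many negative eigenvalues. Replacing these by their absolute values makes $\zeta$ real on the real axis, and changes $\zeta'(0)$ by $\pm i\pi$ for each of them. Hence $\Det(\cA_E,\cA_0\otimes1)$ is real and has the sign $(-1)^{\nneg\cA_E+r\nneg\cA_0}$. \qed

\renewcommand{\refname}{5. References}
\end{document}
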